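\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Mass-deformed ABJ theory at large level]{Mass-deformed ABJ theory at large level, uniform Meixner-Pollaczek asymptotics, and a higher-spin phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large $k$ behavior of the sphere partition function of $U(N)_k\times U(N+M)_{-k}$ ABJ theory with two real masses, for any fixed $N$ and all $0\le M\le k$. The Meixner-Pollaczek formula, known for fixed $M$, extends to a closed formula with relative error $O((M+1)/k^2)$, which covers weak coupling and the higher-spin limit at once. It fails only near $M/k=1/2$ with $\sinh(m_1/2)\sinh(m_2/2)\ge1$. There we find a first-order transition, which splits into $N$ steps and produces real zeros exactly when $N$ is odd. It ends on a critical curve, where the partition function becomes a Hankel determinant of Airy functions.
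\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric localization \cite{KWY} turns the $S^3$ partition function of a Chern-Simons-matter theory into a finite-dimensional integral. We study this integral for the $\mathcal N=6$ theory with gauge group $U(N)_k\times U(N+M)_{-k}$, or ABJ theory \cite{ABJM,ABJ}, deformed by two real masses $m_1,m_2$. The level $k$ will be large and $N$ finite.

Two limits of this kind have been analyzed. In the weak coupling limit $M$ is also fixed. Tierz \cite{Tierz} showed that the model then becomes a Meixner-Pollaczek ensemble, and evaluated it for any $M$ without masses and for $M=0$ with masses. In the higher-spin limit $t=M/k$ is fixed, and the theory is conjectured to be dual to a Vasiliev theory on $AdS_4$ \cite{CMSY}. The $1/M$ expansion of the massless integral was developed in \cite{HHOS}, and derivatives with respect to the masses, at zero mass, were obtained in \cite{Honda2,BCJP,BCJ}. These expansions are taken around the massless saddle point and do not reach finite $M$.

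At finite masses, exact values have been computed for given small $k$ \cite{RS,Nosaka1}, and conjectural bilinear relations generate them recursively in $N$ \cite{Nosaka2}. Phase transitions have been studied when $N\to\infty$, both in a decompactified 't Hooft limit \cite{AZ,AR} and at fixed $k$, where the evidence points to a transition at $m_1m_2=\pi^2$ \cite{NST,Nosaka2}. To our knowledge, the higher-spin limit with both masses finite has not been determined.

We work with the one-matrix form of the model. Let $\epsilon=\pi/k$, and let $I_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$, a set with $n$ elements. For integers $0\le M\le k$ put
\begin{align}
Z_N&=\frac1{N!}\int_{\mathbb R^N}\prod_{j=1}^N\frac{w(x_j)\,dx_j}{k}\,
\frac{\prod_{i<j}4\sinh^2(\epsilon(x_i-x_j))}{\prod_{i,j}2\cosh\left(\epsilon(x_i-x_j)+\frac{m_1}2\right)},\label{model}\\
w(x)&=\frac{e^{im_2x}}{e^{\pi x}+(-1)^Me^{-\pi x}}\prod_{l\in I_M}\frac{\sinh(\epsilon(x+il))}{\cosh\left(\epsilon(x+il)+\frac{m_1}2\right)}.\label{weight}
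\end{align}
The two-matrix integral given by localization equals $Z_N$ times the $U(M)$ Chern-Simons partition function and a mass-independent phase. This was shown in \cite{AHS,Honda1} without masses and in \cite{Nosaka1} with masses; see \cite[Section 3]{Nosaka2}, where an extra factor $e^{NM(m_1+m_2)/2}$ is included on both sides.

Write $c_a=\cosh(m_a/2)$ and $s_a=\sinh(m_a/2)$, and let $G$ be the Barnes function. The weak coupling formula of \cite{Tierz}, with both deformations included, reads\footnote{The $\tanh$ in the potential of \cite[(1.3)]{Tierz} has twice the argument used in \cite{Honda1} and here. This accounts for a factor $2^{NM}$ between the two expressions.}
\begin{equation}\label{MP}
Z_N^{\rm MP}=\frac1{(2\pi)^N}\left(\frac{\pi}{2kc_1c_2}\right)^{N(N+M)}\frac{G(N+1)\,G(N+M+1)}{G(M+1)}.
\end{equation}
Our extension of it is governed by one function $\chi(t)$, defined by
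\begin{equation}\label{chi}
\sinh\chi(t)=c_1c_2\cot\pi t+is_1s_2,\qquad|\Im\chi|<\pi/2.
\end{equation}
Set
\begin{equation}\label{AB}
A(t)=\frac1t\int_0^t\left[\chi(t')-\log\frac{2c_1c_2}{\pi t'}\right]dt',\qquad B(t)=\frac{c_1c_2}{\pi t\cosh\chi(t)}.
\end{equation}
We shall prove that
\begin{equation}\label{main}
Z_N=Z_N^{\rm MP}\,e^{-NMA(t)}B(t)^{N^2/2}\left(1+O\Big(\frac{M+1}{k^2}\Big)\right)
\end{equation}
uniformly in $0\le M\le k/2$, away from the set
\[
\mathcal C=\{t=1/2,\ s_1s_2\ge1\}.
\]
The signs of the masses and the range $M>k/2$ are fixed by symmetry. We also find the asymptotics on and near $\mathcal C$, so that every large $k$ regime with fixed $N$ and bounded real masses is covered.

The transition on $\mathcal C$ is caused by a collision of two saddle points. The same mechanism was found by Russo and Tierz in supersymmetric QED$_3$ with many flavors \cite{RT}, and was studied further in \cite{ST,Fujimori}.

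The plan is as follows. Section 2 derives \eqref{main}. Section 3 treats the first-order transition, the zeros of $Z_N$ and the critical curve $s_1s_2=1$. We close with some open problems. The Appendix contains the saddle point lemma used throughout and a comparison with known expansions.

\section{Large $k$ limit for all $M$ and Meixner-Pollaczek polynomials}

Throughout, $N$ is fixed and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Constants may depend on $N$ and on a compact range of parameters, but never on $k$ or $M$.

We first isolate the Meixner-Pollaczek ensemble inside \eqref{model}, as in \cite{Tierz}, but keep the remainder. Let
\[
h(z)=\frac{c_1\sinh z}{z\cosh(z+m_1/2)},\qquad h(0)=1,\quad h'(0)=-\frac{s_1}{c_1}.
\]
On each strip $|\Im z|\le b<\pi/2$ this function has no zeros, and it is bounded together with its derivatives. With $\lambda=(M+1)/2$ one has
\[
\frac{\prod_{l\in I_M}(x+il)}{e^{\pi x}+(-1)^Me^{-\pi x}}=\frac{\Gamma(\lambda+ix)\Gamma(\lambda-ix)}{2\pi}.
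\]
Hence $Z_N=(2\pi)^{-N}(\epsilon/c_1)^{N(N+M)}J(\epsilon)$ exactly, where
\begin{align}
J(\epsilon)&=\frac1{N!}\int\Delta(x)^2\,U(x)\prod_je^{im_2x_j}\,\Gamma(\lambda+ix_j)\Gamma(\lambda-ix_j)\frac{dx_j}{2\pi},\label{J}\\
U(x)&=\prod_j\prod_{l\in I_M}h(\epsilon(x_j+il))\prod_{i,j}h(\epsilon(x_i-x_j)).\notag
\end{align}
The monic orthogonal polynomials for the weight $e^{(2\phi-\pi)x}|\Gamma(\lambda+ix)|^2/2\pi$, $0<\phi<\pi$, have squared norms $n!\,\Gamma(n+2\lambda)/(2\sin\phi)^{2n+2\lambda}$ \cite[Section 9.7]{KLS}. Their product over $n<N$ gives
\begin{equation}\label{J0}
J(0)=(2c_2)^{-N(N+M)}\,\frac{G(N+1)\,G(N+M+1)}{G(M+1)}
\end{equation}
for $im_2=2\phi-\pi$, and therefore for all $|\Im m_2|<\pi$ by analyticity. Thus $Z_N/Z_N^{\rm MP}=J(\epsilon)/J(0)$.

\subsection{The action and its saddle point}
A second form of the integral is better suited to large $M$. The numbers $e^{-2i\epsilon l}$, $l\in I_M$, and $-e^{-2i\epsilon l}$, $l\in I_{k-M}$, are together the $k$-th roots of $(-1)^{M-1}$. It follows that
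\[
e^{\pi x}+(-1)^Me^{-\pi x}=\prod_{l\in I_M}2\sinh(\epsilon(x+il))\prod_{l\in I_{k-M}}2\cosh(\epsilon(x+il)).
\]
Put $v=2\epsilon x+m_1/2$. Let $L(z)=\log(2\cosh\frac z2)$ be the branch that is real on $\mathbb R$, with cuts $\pm i[\pi,\infty)$. Then $w(x)=e^{-ikm_1m_2/4\pi}W(v)$, with
\[
\log W(v)=\frac{ikm_2v}{2\pi}-\sum_{l\in I_{k-M}}L\Big(v-\frac{m_1}2+2i\epsilon l\Big)-\sum_{l\in I_M}L\Big(v+\frac{m_1}2+2i\epsilon l\Big).
\]
Writing $H(v)=\prod_{i,j}h(\frac{v_i-v_j}2)$, we obtain
\begin{equation}\label{vmodel}
\cZ_N:=e^{iNkm_1m_2/4\pi}Z_N=\frac{(2c_1)^{-N^2}}{N!}\int\Delta(v)^2H(v)\prod_jW(v_j)\frac{dv_j}{2\pi}.
\end{equation}
The reflection $v\to-v$ gives the known Seiberg duality of the model (see \cite{Nosaka2}),
\begin{equation}\label{dual}
\cZ_N(k-M)=\overline{\cZ_N(M)}.
\end{equation}
Also, $Z_N$ is conjugated by $m_2\to-m_2$ and is unchanged when both masses change sign. So we assume from now on that $m_1,m_2\ge0$ and $t\le1/2$.

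The sums in $\log W$ are midpoint approximations to integrals. Since $L''$ is bounded away from the singularities of $L$, we have
\begin{equation}\label{mid}
W(v)=e^{-kf(v)}(1+O(1/k)),
\end{equation}
where
\[
2\pi f(v)=-im_2v+\int_{-\pi(1-t)}^{\pi(1-t)}L\Big(v-\frac{m_1}2+i\theta\Big)d\theta+\int_{-\pi t}^{\pi t}L\Big(v+\frac{m_1}2+i\theta\Big)d\theta.
\]
Both $f$ and $W$ are holomorphic off the cuts
\[
\tfrac{m_1}2\pm i[\pi t,\infty),\qquad-\tfrac{m_1}2\pm i[\pi(1-t),\infty).
\]
The estimate \eqref{mid} is uniform for $|\Im v|\le\pi$ at a fixed distance from them, and there $\Re f=\frac12|\Re v|+O(1)$. All our contours avoid the cuts and lie in $0\le\Im v\le3\pi/4$. In this range $H$ is holomorphic and bounded, so the contours in \eqref{vmodel} may be moved freely.

Let $t>0$ and $\sigma=\sinh(\frac{m_1}2+i\pi t)=s_1\cos\pi t+ic_1\sin\pi t$. Differentiating under the integrals and converting products of $\cosh$ into sums gives
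\begin{equation}\label{fprime}
2\pi f'(v)=-i\left[m_2+\log\frac{\sigma-\sinh v}{\sinh v-\bar\sigma}\right].
\end{equation}
The map $\sinh$ is injective on the strip $|\Im v|<\pi t$. Its image meets the vertical line through $\sigma$ in the open segment $(\bar\sigma,\sigma)$ if $t<1/2$, and in $(-i,i)$ if $t=1/2$. The fraction in \eqref{fprime} therefore avoids $(-\infty,0]$ on the strip. The logarithm is the principal one there, because $|2\pi f'+im_2|<\pi$ on the real axis.

The imaginary part of the fraction has the sign of $\Re(\sinh v-\sigma)$. This gives the global information that we need:
\begin{equation}\label{mono}
\Re f'(a+ib)\ \text{ has the sign of }\ \sinh a\cos b-s_1\cos\pi t\qquad(|b|<\pi t).
\end{equation}
So on each horizontal line in the strip, $\Re f$ decreases to a unique minimum and then increases.

By \eqref{fprime}, a critical point $v_*$ satisfies
\begin{equation}\label{saddle}
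\sinh v_*=s_1\cos\pi t+i\,\frac{c_1s_2}{c_2}\sin\pi t.
\end{equation}
This value lies on $(\bar\sigma,\sigma)$, and $c_1s_2<c_2$ is equivalent to $s_1s_2<1$. Hence, outside $\mathcal C$, the strip contains exactly one critical point. By \eqref{mono} it is the minimum of $\Re f$ on its horizontal line. Squaring \eqref{chi} and \eqref{saddle} gives the first of the relations
\begin{equation}\label{fpp}
c_2\cosh v_*=\sin\pi t\,\cosh\chi,\qquad f''(v_*)=\frac{c_2\cosh\chi}{\pi c_1}.
\end{equation}
Its sign is fixed because both sides have positive real part. The second relation then follows by differentiating \eqref{fprime}.

To find the critical value, we differentiate $f$ with respect to $t$ and use \eqref{saddle} and \eqref{fpp}:
\[
e^{2\partial_tf(v_*)}=\frac{\cosh(v_*+\frac{m_1}2)+\cos\pi t}{\cosh(v_*-\frac{m_1}2)-\cos\pi t}=\frac{\cosh\chi+\sinh\chi}{\cosh\chi-\sinh\chi}=e^{2\chi}.
\]
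The parameter region outside $\mathcal C$ is connected, and $\partial_tf(v_*)$ and $\chi$ are both real at zero masses. Thus $\partial_tf(v_*)=\chi$. As $t\to0$ we have $v_*\to m_1/2$, and the two integrals in $f$ tend to $\int_{-\pi}^\pi\log(2\cos\frac\theta2)d\theta=0$ and to $0$. Therefore
\begin{equation}\label{fstar}
f(v_*)=F(t)-\frac{im_1m_2}{4\pi},\qquad F(t)=\int_0^t\chi(t')\,dt'.
\end{equation}

Now fix a reference point $(t,m_1,m_2)\notin\mathcal C$ with $t>0$, and move the contours in \eqref{vmodel} to the horizontal line through its saddle. By \eqref{mono} and $\Re f''(v_*)>0$, the Lemma of the Appendix applies on this line, for all parameters near the reference point. We take $\Lambda=k$, $\varphi=f$, and absorb the error of \eqref{mid} into the amplitude. The result is
\begin{equation}\label{HS}
Z_N=\frac{G(N+1)}{(2\pi)^{N/2}}\left(\frac{\pi}{4kc_1c_2\cosh\chi}\right)^{N^2/2}e^{-NkF(t)}\,(1+O(1/k)).
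\end{equation}
Stirling's formula gives
\begin{equation}\label{stir}
\frac{G(N+M+1)}{G(M+1)}=(2\pi)^{N/2}M^{NM+N^2/2}e^{-NM}(1+O(1/M)).
\end{equation}
Since $M$ is comparable to $k$ here, \eqref{HS} is the same statement as \eqref{main}.

\subsection{Uniformity down to $M=0$}
As $t\to0$, two cuts pinch the contour and \eqref{HS} ceases to be uniform. We show that the Barnes functions in \eqref{MP} account for this. Fix reference masses, and let $t\le t_0$ with $t_0$ small.

By \eqref{chi}, the functions $A$ and $B$ are holomorphic near $t=0$. With $T=s_1s_2/(c_1c_2)$,
\begin{equation}\label{smallt}
A(t)=\tfrac{i\pi}2Tt+O(t^2),\qquad B(t)=1-i\pi Tt+O(t^2).
\end{equation}
Regard $\epsilon=\pi t/M$ as a continuous variable at fixed $M$ (for $M=0$, set $t=0$), and define
\[
R(\epsilon)=\frac{J(\epsilon)}{J(0)}\,e^{NMA(t)}B(t)^{-N^2/2}.
\]
Clearly $R(0)=1$. At $\epsilon=0$ we have $\partial_\epsilon U=h'(0)M\sum_jx_j$, so \eqref{J0} gives
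\[
\frac{J'(0)}{J(0)}=-\frac{s_1}{c_1}M\,(-i\partial_{m_2})\log J(0)=-\frac i2\,TMN(N+M).
\]
By \eqref{smallt} this cancels the derivative of the other two factors, and $R'(0)=0$. By Taylor's theorem, \eqref{main} will follow from
\begin{equation}\label{goal}
|R''(\epsilon)|\le C(M+1).
\end{equation}
For bounded $M$ and small $\epsilon$, this follows by differentiating \eqref{J} under the integral sign. For large $M$ we must show that $\partial_t^2R=O(1/M)$.

Put $x=M\xi$. On any strip $|\Im\xi|\le b<1/2$, Stirling's formula gives
\[
e^{im_2x}\,\frac{\Gamma(\lambda+ix)\Gamma(\lambda-ix)}{2\pi}=\Big(\frac Me\Big)^Me^{-M\varphi_0(\xi)}(1+O(1/M)),
\]
where
\[
\varphi_0(\xi)=-im_2\xi-(\tfrac12+i\xi)\log(\tfrac12+i\xi)-(\tfrac12-i\xi)\log(\tfrac12-i\xi).
\]
The critical point is $\xi_0=is_2/(2c_2)$, where $\varphi_0=\log2c_2$ and $\varphi_0''=4c_2^2$. Moreover $\Re\varphi_0'=\arg\frac{1+2i\xi}{1-2i\xi}$ has the sign of $\Re\xi$ and tends to $\pm\pi$. Move the contours in \eqref{J} to the horizontal line through $\xi_0$, computed at the reference masses. Split $R=R_{\rm in}+R_{\rm out}$, where $R_{\rm in}$ comes from the region in which all $|\Re\xi_j|\le1$.

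The term $R_{\rm in}$ is holomorphic in the \emph{complex} disc $|t|\le t_0$. Applying the midpoint rule to the product over $l$ in $U$ replaces $\varphi_0$ by
\[
\varphi_t(\xi)=\varphi_0(\xi)-\int_{-1/2}^{1/2}\log h(\pi t(\xi+i\theta))\,d\theta,
\]
with relative error $O(1/M)$. Let $\xi_t$ be the critical point of $\varphi_t$ near $\xi_0$. For real $t>0$,
\[
\varphi_t(\xi)=\frac1t\left[f\Big(\frac{m_1}2+2\pi t\xi\Big)+\frac{im_1m_2}{4\pi}\right]+\log\frac{\pi t}{ec_1}.
\]
Indeed, for real $\xi$ both sides have imaginary part $-m_2\xi$. For rational $t$, both real parts equal $\log\frac{\pi t}{ec_1}-\lim M^{-1}\log|w(M\xi)|$. Continuity in $t$ and analyticity in $\xi$ do the rest. Hence \eqref{fpp} and \eqref{fstar} give
\[
\varphi_t(\xi_t)=\log2c_2+A(t),\qquad\varphi_t''(\xi_t)=4c_2^2/B(t),
\]
and these identities extend analytically to the disc. The Lemma with $\Lambda=M$, together with \eqref{J0} and \eqref{stir}, now shows that $R_{\rm in}=1+O(1/M)$ uniformly in the disc. By Cauchy's estimate, $\partial_t^2R_{\rm in}=O(1/M)$ for $|t|\le t_0/2$.

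For $R_{\rm out}$ we take $t$ real and write $X=1+\sum_j|\xi_j|$. On the outer region, the integrand of $J(0)$ divided by $J(0)$ is at most $M^C|\Delta(\xi)|^2e^{-cMX}$, with $c>0$ independent of $t_0$. The function $U$ has $NM+N^2$ factors $h(\pi t\zeta)$, with $|\zeta|\le CX$ and $|\Im\zeta|\le1$. For $|\Im z|\le1$ we have $|h(z)|\le e^{C|z|}$, and $h',h''$ are bounded. So $Ue^{NMA}B^{-N^2/2}$ and its first two $t$-derivatives are at most $CM^2X^2e^{Ct_0MX}$. If $t_0$ is small enough, $\partial_t^2R_{\rm out}$ is therefore exponentially small in $M$. This proves \eqref{goal}.

Every point outside $\mathcal C$ now has a neighborhood in which \eqref{main} holds, and compactness gives the following.

\begin{theorem}\label{T1}
Let $K$ be a compact subset of $\{0\le t\le\frac12,\ m_1,m_2\ge0\}\setminus\mathcal C$. As $k\to\infty$, formula \eqref{main} holds uniformly in the integer $M\ge0$ and the masses, provided $(M/k,m_1,m_2)\in K$.
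\end{theorem}

For fixed $M$ this recovers the result of \cite{Tierz} and adds its first correction. It also shows where that result stops being accurate: when $M$ is of order $k^{1/2}$, \eqref{MP} misses the phase $\exp(-i\pi NTM^2/2k)$. A further consequence is that $Z_N$ has no zeros on $K$ for large $k$.

\section{The region $M\approx k/2$, real zeros and Airy determinants}

Near $\mathcal C$ the saddle point approaches the line $\Im v=\pi/2$. Let $m_1>0$, so that the vertical strip $|\Re v|<m_1/2$ is free of cuts. Since $f'$ is a function of $\sinh v$, the difference $f(\frac{i\pi}2+z)-f(\frac{i\pi}2)$ is odd in $z$ on this strip. Moreover
\begin{equation}\label{centre}
f\Big(\frac{i\pi}2\Big)=\frac{m_1+m_2}4+\frac{i\pi}2\Big(t-\frac12\Big).
\end{equation}
To see this, write $L(z)=\pm z/2+\log(1+e^{\mp z})$ for $\pm\Re z>0$. The linear terms, with $-im_2v$, give \eqref{centre}. The logarithms combine into the integral of $\log(1+e^{-m_1/2+i\theta})$ over a full period, which vanishes. We set
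\[
\delta=\frac k2-M,\qquad P=e^{-Nkf(i\pi/2)}=\exp\Big(-\frac{Nk(m_1+m_2)}4+\frac{i\pi N\delta}2\Big).
\]

\subsection{Two saddle points and the first-order transition}
Take a reference point with $t=1/2$ and $s_1s_2>1$. For $|a|<m_1/2$, \eqref{fprime} becomes
\begin{equation}\label{g}
2\pi f'\Big(a+\frac{i\pi}2\Big)=-ig(a),\qquad g(a)=m_2-\log\frac{c_1+\cosh a}{c_1-\cosh a}.
\end{equation}
The real function $g$ is even and decreases with $|a|$. It has simple zeros at $\pm a_0$, where $\cosh a_0=c_1s_2/c_2$. So there are two saddle points $v_\pm=\pm a_0+i\pi/2$, and $\Re f$ is constant on the segment joining them.

Choose $a_0<a_1<m_1/2$ and a small $\eta>0$. We use the contour
\[
v=a+\frac{i\pi}2+i\eta g(a),\qquad|a|\le a_1,
\]
continued horizontally to infinity on both sides. On its curved part,
\[
\Re f(v)-\Re f(i\pi/2)=\frac{\eta}{2\pi}g(a)^2+O(\eta^2g(a)^2).
\]
The horizontal parts lie below $\Im v=\pi/2$, and $\Re f$ increases outwards along them by \eqref{mono}. The contour rises above $\Im v=\pi/2$ only between the cuts, so it is a deformation of the real axis. Hence the Lemma applies with two saddle points, for all parameters near the reference point.

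For $t<1/2$ the two saddle points are $v_+=v_*$ and $v_-=i\pi-v_*$. Write $\chi=\frac{i\pi}2+\beta$, so that
\[
\beta(t)=\arccosh(s_1s_2-ic_1c_2\cot\pi t),\qquad\Re\beta>0.
\]
The following relations hold for $t<1/2$, and at $t=1/2$ by continuity. From \eqref{fstar}, \eqref{centre}, \eqref{g} and the oddness of $f$,
\[
f(v_\pm)=f\Big(\frac{i\pi}2\Big)\mp\omega,\qquad\omega=i\vartheta+\int_t^{1/2}\beta(t')\,dt',\qquad\vartheta=\frac1{2\pi}\int_0^{a_0}g(a)\,da.
\]
From \eqref{fpp},
\[
(2c_1)^2f''(v_\pm)=\frac{e^{\pm i\pi/2}}{\varrho},\qquad\varrho=\frac{\pi}{4c_1c_2\sinh\beta}.
\]
The contour descends through $v_+$ and ascends through $v_-$, so the square roots in the Lemma carry the phases $e^{\pm i\pi/4}$. Finally, each pair of eigenvalues sitting at different saddle points contributes
\[
\kappa=\frac{\cosh(v_+-v_-)-1}{\cosh(v_+-v_-)+\cosh m_1}=\frac{\sin^2\pi t\,\sinh^2\beta}{\sin^2\pi t\,\sinh^2\beta+c_1^2c_2^2}.
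\]
Placing $n$ eigenvalues at $v_+$ and $n'$ at $v_-$, we arrive at the following.

\begin{theorem}\label{T2}
Let the masses range over a compact subset of $\{s_1s_2>1\}$. There is $\eta>0$ such that, uniformly for $\frac12-\eta\le t\le\frac12$,
\begin{multline}\label{two}
\cZ_N=\frac{P}{(2\pi)^{N/2}}\sum_{n+n'=N}G(n+1)\,G(n'+1)\Big(\frac\varrho k\Big)^{(n^2+n'^2)/2}\kappa^{nn'}\\
\times e^{(n-n')(k\omega-i\pi N/4)}\,(1+O(1/k)).
\end{multline}
\end{theorem}

We draw three consequences. Let $\alpha=\beta(1/2)=\arccosh(s_1s_2)$.

\emph{The free energy.} Outside $\mathcal C$, the limit of $-(Nk)^{-1}\log|Z_N|$ is $\Re F(t)$, extended to $t>1/2$ by $t\to1-t$. For $s_1s_2>1$ its $t$-derivative jumps from $\alpha$ to $-\alpha$ at $t=1/2$, so the transition is of first order. On the plane $t=1/2$, \eqref{saddle} and \eqref{centre} give
\[
\partial_{m_2}\Re F=\frac1{2\pi}\arcsin\frac{c_1s_2}{c_2}\quad(s_1s_2<1),\qquad\Re F=\frac{m_1+m_2}4\quad(s_1s_2\ge1).
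\]
Thus $\partial_{m_2}\Re F$ is continuous across the curve $s_1s_2=1$, and the second derivative diverges as the curve is approached from below.

\emph{Splitting into $N$ steps.} Let $\delta=(r/\alpha)\log k+O(1)$ with $r$ fixed. Then $k\Re\omega=r\log k+O(1)$, and the term of \eqref{two} with $d=n-n'$ has size $|P|\,k^{rd-(N^2+d^2)/4}$. For $r\notin I_N$ one term dominates, and
\[
\log\left|\frac{Z_N}{P}\right|=\max_{d\in\{-N,\,2-N,\dots,N\}}\Big(rd-\frac{N^2+d^2}4\Big)\log k+O(1).
\]
By \eqref{dual} this also holds for $r<0$. The maximum has a corner at each of the $N$ points of $I_N$. At each corner, one eigenvalue passes from one saddle point to the other.

\emph{Zeros.} Let $k$ be even and $M=k/2$. Then $\cZ_N$ is real, $P$, $\varrho$ and $\kappa$ are positive, and $\omega=i\vartheta$. The most balanced terms of \eqref{two} dominate. For $N=2p$,
\[
\cZ_N=\frac{P\,G(p+1)^2}{(2\pi)^p}\Big(\frac{\kappa\varrho}k\Big)^{p^2}(1+O(1/k)),
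\]
which is positive. For $N=2p+1$,
\[
\cZ_N=\frac{2P\,G(p+1)G(p+2)}{(2\pi)^{N/2}}\,\kappa^{p(p+1)}\Big(\frac\varrho k\Big)^{\frac{N^2+1}4}\left[\cos\Big(k\vartheta-\frac{\pi N}4\Big)+O(1/k)\right].
\]
Now $\partial_{m_2}\vartheta=a_0/2\pi>0$. So for odd $N$, as $m_2$ varies in a compact part of $s_1s_2>1$, the partition function changes sign within $O(k^{-2})$ of each zero of the cosine, and it vanishes nowhere else. The zeros of the cosine are asymptotically $2\pi^2/(ka_0)$ apart.

\subsection{The critical curve and Painlev\'e II}
On the curve $t=1/2$, $s_1s_2=1$, the two saddle points merge at $i\pi/2$. Let the masses range over a compact subset of $(0,\infty)^2$. The distance to the curve is then comparable to $|Y|$, where
\[
Y=1-s_1s_2+ic_1c_2\cot\pi t,\qquad0\le\arg Y\le\pi.
\]
On the curve we have $c_2=c_1/s_1$, and \eqref{fprime} gives, at $v=i\pi/2$,
\[
2\pi f'=0,\qquad2\pi\partial_{m_2}f'=-i,\qquad2\pi\partial_tf'=2\pi c_2,\qquad2\pi f'''=\frac{2ic_2^2}{c_1}.
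\]
Together with oddness, this yields
\begin{equation}\label{cubic}
f\Big(\frac{i\pi}2+z\Big)-f\Big(\frac{i\pi}2\Big)=\frac{i}{2\pi c_1}\Big(2Yz+\frac{c_2^2z^3}3\Big)+O\big(|Y|^2|z|+|Y||z|^3+|z|^5\big).
\end{equation}
The scaling variable is
\[
y=\Big(\frac{2k^2}{\pi^2c_1^2c_2^2}\Big)^{1/3}Y.
\]

Suppose first that $y$ is bounded, so $Y=O(k^{-2/3})$. We take the contour along the rays $\arg z=-5\pi/6$ and $\arg z=-\pi/6$, up to a small fixed radius $r_0$, and continue it horizontally. By \eqref{cubic} and \eqref{mono}, the horizontal parts contribute $O(|P|e^{-ck})$. On the rays put $z=-\ell u$, with $\ell^3=2\pi c_1/(kc_2^2)$. Then
\[
-k\big[f(v)-f(i\pi/2)\big]=i\Big(\frac{u^3}3+yu\Big)+O\big(k^{-2/3}(|u|+|u|^5)\big).
\]
For small $r_0$, the error is also at most $|u|^3/6+C|u|$, while $\Re(iu^3)=-|u|^3$. Since $h(z)h(-z)$ is even, $H=1+O(k^{-2/3}\sum_j|u_j|^2)$. Hence $\cZ_N$ equals $P(\ell/2c_1)^{N^2}$ times
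\[
\frac1{N!}\int\Delta(u)^2\prod_je^{i(u_j^3/3+yu_j)}\frac{du_j}{2\pi}+O(k^{-2/3}),
\]
with the integrals taken along the Airy contour. By Andr\'eief's identity, the integral is
\[
\tau_N(y)=(-1)^{N(N-1)/2}\det\big(\Ai^{(i+j)}(y)\big)_{i,j=0}^{N-1}.
\]

Suppose next that $Y$ is small but $y$ is large. Put $z=|Y|^{1/2}\zeta$, $\psi=\arg Y$ and
\[
\Lambda=k|Y|^{3/2},\qquad\varphi(\zeta)=|Y|^{-3/2}\big[f(v)-f(i\pi/2)\big].
\]
Then $\Lambda$ is comparable to $|y|^{3/2}$. By \eqref{cubic}, as $Y\to0$ the function $\varphi$ approaches $\frac{i}{2\pi c_1}(2e^{i\psi}\zeta+c_2^2\zeta^3/3)$, locally uniformly in $\zeta$. We choose the contour in three pieces.

In the central piece $|\Re\zeta|\le\zeta_1$, with $\zeta_1$ large, the choice depends on $\psi$. For $\psi<\pi$ the cubic has one critical point in the lower half-plane. On the horizontal line through it, the real part of the cubic is a quadratic with its minimum at that point, and we use this line. For $\psi=\pi$ we use the contour of Section 3.1, with $g(a)$ replaced by $2-c_2^2a^2$.

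From the ends of the central piece we follow the directions $e^{-i\pi/6}$ and $e^{-5i\pi/6}$ until $|z|=r_0$. Along these rays, $\varphi'=\frac{ic_2^2}{2\pi c_1}\zeta^2\big(1+O(\zeta_1^{-2}+r_0^2+|Y|)\big)$, so $\Re\varphi$ increases at a rate of at least $c|\zeta|^2$. Beyond $|z|=r_0$ we continue horizontally, and $\Re\varphi$ keeps increasing by \eqref{mono}.

The Lemma therefore applies, with one saddle point near each $\psi<\pi$ and with two near $\psi=\pi$. These saddle points are $v_*$ and $v_\pm$, so the main terms are those already computed. Compactness in $\psi$ completes the proof of our last result.

\begin{theorem}\label{T3}
Let the masses range over a compact subset of $(0,\infty)^2$, and let $t\le1/2$.

\emph{(a)} Uniformly for bounded $y$,
\[
\cZ_N=P\,\Big(\frac{\pi}{4kc_1^2c_2^2}\Big)^{N^2/3}\big[\tau_N(y)+O(k^{-2/3})\big].
\]

\emph{(b)} There are $\eta,\eta'>0$ such that, for $|Y|\le\eta'$ and $|y|\to\infty$, formula \eqref{HS} holds if $\arg Y\le\pi-\eta$, and formula \eqref{two} holds if $\arg Y\ge\pi-\eta$. In both cases $O(1/k)$ is replaced by $O(|y|^{-3/2})$.
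\end{theorem}

After rescaling $y$, the determinants $\tau_N$ are the tau functions of the Airy solutions of Painlev\'e II \cite{Clarkson}. Their large $y$ behavior was obtained in \cite{Deano} from the same $N$-fold integral, and it shows the same distinction between even and odd $N$.

Theorems \ref{T1}--\ref{T3} leave no regime out. Up to the symmetries of Section 2.1, any sequence with $k\to\infty$, $0\le M\le k$ and bounded real masses has a subsequence to which one of them applies.

\section{Outlook}

Our estimates are not uniform in $N$. It is natural to ask how the curve $s_1s_2=1$ moves when $N/k$ is finite, and whether it connects with the curve $m_1m_2=\pi^2$ of the M-theory limit \cite{NST,Nosaka2}. The Wilson loops with winding of order $k$ considered in \cite{Tierz} also remain to be treated in the higher-spin limit.

We have no bulk derivation of the transition. If the duality of \cite{CMSY} extends to finite masses, \eqref{two} suggests $N+1$ competing solutions of the $U(N)$ Vasiliev theory near $t=1/2$, with the gauge group broken to $U(n)\times U(N-n)$. Identifying them would test the duality beyond perturbation theory in the masses.

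\appendix

\section{Saddle point lemma and consistency checks}

The following is the standard Laplace method, stated with the uniformity that we used.

\begin{lemma}
Let $\gamma_1,\dots,\gamma_q$, with $q=1$ or $2$, be disjoint compact smooth arcs. Let $\varphi^0$ be holomorphic near them, with a critical point $z^0_\nu$ inside each $\gamma_\nu$. Assume that, for some $\mu$ and $c>0$,
\[
\Re\varphi^0(z_\nu^0)=\mu,\qquad\Re\varphi^0(z)\ge\mu+c|z-z_\nu^0|^2\quad\text{on }\gamma_\nu.
\]
Let $\Gamma$ be a graph of bounded slope over a real interval, containing the arcs. Let $\varphi$ be holomorphic and sufficiently close to $\varphi^0$ in a fixed neighborhood of the arcs, with $\Re\varphi\ge\mu+c(1+|z|)$ on the rest of $\Gamma$. Let $Q$ be symmetric, bounded on $\Gamma^N$, and holomorphic and bounded in a fixed neighborhood of $(\bigcup\gamma_\nu)^N$. Then, as $\Lambda\to\infty$,
\begin{multline*}
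\frac1{N!}\int_{\Gamma^N}\Delta(z)^2Q(z)\prod_je^{-\Lambda\varphi(z_j)}dz_j
=\sum_{n_1+\dots+n_q=N}\big(Q_{\mathbf n}+O(1/\Lambda)\big)\\
\times\prod_{\nu<\nu'}(\hat z_\nu-\hat z_{\nu'})^{2n_\nu n_{\nu'}}\prod_\nu\frac{(2\pi)^{n_\nu/2}\,G(n_\nu+1)}{(\Lambda\varphi''(\hat z_\nu))^{n_\nu^2/2}}\,e^{-n_\nu\Lambda\varphi(\hat z_\nu)}.
\end{multline*}
Here $\hat z_\nu$ is the critical point of $\varphi$ near $z_\nu^0$, and $Q_{\mathbf n}$ is the value of $Q$ with $n_\nu$ arguments equal to $\hat z_\nu$. The root $\sqrt{\varphi''}$ is the one whose product with the tangent of $\gamma_\nu$ has positive real part. The estimate is uniform in $\varphi$, $\Gamma$ and $Q$, given the stated bounds.
\end{lemma}

\begin{proof}
The quadratic lower bound implies that the critical points are nondegenerate. On a disc of fixed size around $\hat z_\nu$ there is thus a holomorphic coordinate $u$ with $\varphi=\varphi(\hat z_\nu)+u^2/2$ and $du/dz=\sqrt{\varphi''(\hat z_\nu)}$ at the center. The arc enters through the sector $|\arg(-u)|<\pi/4$ and leaves through $|\arg u|<\pi/4$. We can therefore deform it into a real segment $|u|\le u_0$ together with pieces on which $\Re\varphi\ge\mu+c'$, where $c'>0$ is fixed.

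If $\varphi$ is close enough to $\varphi^0$, the configurations with some variable off these segments contribute $O(e^{-\Lambda(N\mu+c'/2)})$. This is exponentially smaller than the explicit factor in every term of the sum.

There are $N!/\prod n_\nu!$ ways to put $n_\nu$ variables on the $\nu$-th segment. For each of them, the integrand is a constant times $e^{-\Lambda\sum u_j^2/2}$, the squared Vandermonde determinant of each group in the variables $u$, and a bounded holomorphic function. Expand the last factor at $u=0$. The linear terms integrate to zero under $u\to-u$, and the remainder is of relative order $1/\Lambda$. The constant term is evaluated by
\[
\int_{\mathbb R^n}\Delta(u)^2e^{-\Lambda\sum u_j^2/2}\,d^nu=n!\,G(n+1)\,(2\pi)^{n/2}\Lambda^{-n^2/2}.\qedhere
\]
\end{proof}

We end with three comparisons. At zero masses, $\chi=\log\cot(\pi t/2)$ and $\cosh\chi=1/\sin\pi t$. Formula \eqref{HS} then reproduces the first line of \cite[(3.25)]{HHOS}, whose $\Psi$ is $(2k)^NZ_N$.

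According to the next term of that expansion, the relative error in \eqref{main} at zero masses and fixed $t$ is, to leading order,
\[
\frac{N(2N^2-1)}{48M}\left[\frac{\pi t\,(3\cos2\pi t+1)}{\sin\pi t}-4\right].
\]
The bracket is of exact order $t^2$ as $t\to0$. So the order $M/k^2$ in Theorem \ref{T1} cannot be lowered.

Finally, apply $-64\,\partial_{m_1}^2\log$ to the main term of \eqref{HS} and set the masses to zero. One finds
\[
\frac{16Nk\sin\pi t}{\pi}+4N^2(3+\cos2\pi t),
\]
which agrees with the first two terms of the stress tensor coefficient $c_T$ in \cite[(3.16)]{BCJ}.

\begin{thebibliography}{99}
\bibitem{KWY} A.~Kapustin, B.~Willett and I.~Yaakov, \emph{Exact results for Wilson loops in superconformal Chern-Simons theories with matter}, arXiv:0909.4559.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, \emph{$\mathcal N=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals}, arXiv:0806.1218.
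\bibitem{ABJ} O.~Aharony, O.~Bergman and D.~L.~Jafferis, \emph{Fractional M2-branes}, arXiv:0807.4924.
\bibitem{Tierz} M.~Tierz, \emph{Mass-deformed ABJ and ABJM theory, Meixner-Pollaczek polynomials, and $su(1,1)$ oscillators}, arXiv:1604.06321.
\bibitem{CMSY} C.-M.~Chang, S.~Minwalla, T.~Sharma and X.~Yin, \emph{ABJ triality: from higher spin fields to strings}, arXiv:1207.4485.
\bibitem{HHOS} S.~Hirano, M.~Honda, K.~Okuyama and M.~Shigemori, \emph{ABJ theory in the higher spin limit}, arXiv:1504.00365.
\bibitem{Honda2} M.~Honda, \emph{Identification of bulk coupling constant in higher spin/ABJ correspondence}, arXiv:1506.00781.
\bibitem{BCJP} D.~J.~Binder, S.~M.~Chester, M.~Jerdee and S.~S.~Pufu, \emph{The 3d $\mathcal N=6$ bootstrap: from higher spins to strings to membranes}, arXiv:2011.05728.
\bibitem{BCJ} D.~J.~Binder, S.~M.~Chester and M.~Jerdee, \emph{ABJ correlators with weakly broken higher spin symmetry}, arXiv:2103.01969.
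\bibitem{RS} J.~G.~Russo and G.~A.~Silva, \emph{Exact partition function in $U(2)\times U(2)$ ABJM theory deformed by mass and Fayet-Iliopoulos terms}, arXiv:1510.02957.
\bibitem{Nosaka1} T.~Nosaka, \emph{$SU(N)$ $q$-Toda equations from mass deformed ABJM theory}, arXiv:2012.07211.
\bibitem{Nosaka2} T.~Nosaka, \emph{Large $N$ expansion of mass deformed ABJM matrix model: M2-instanton condensation and beyond}, arXiv:2401.11484.
\bibitem{AZ} L.~Anderson and K.~Zarembo, \emph{Quantum phase transitions in mass-deformed ABJM matrix model}, arXiv:1406.3366.
\bibitem{AR} L.~Anderson and J.~G.~Russo, \emph{ABJM theory with mass and FI deformations and quantum phase transitions}, arXiv:1502.06828.
\bibitem{NST} T.~Nosaka, K.~Shimizu and S.~Terashima, \emph{Mass deformed ABJM theory on three sphere in large $N$ limit}, arXiv:1608.02654.
\bibitem{AHS} H.~Awata, S.~Hirano and M.~Shigemori, \emph{The partition function of ABJ theory}, arXiv:1212.2966.
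\bibitem{Honda1} M.~Honda, \emph{Direct derivation of ``mirror'' ABJ partition function}, arXiv:1310.3126.
\bibitem{RT} J.~G.~Russo and M.~Tierz, \emph{Quantum phase transition in many-flavor supersymmetric QED$_3$}, arXiv:1610.08527.
\bibitem{ST} L.~Santilli and M.~Tierz, \emph{On SQED$_3$ and SQCD$_3$: phase transitions and integrability}, arXiv:1906.09917.
\bibitem{Fujimori} T.~Fujimori, M.~Honda, S.~Kamata, T.~Misumi, N.~Sakai and T.~Yoda, \emph{Quantum phase transition and resurgence: lessons from 3d $\mathcal N=4$ SQED}, arXiv:2103.13654.
\bibitem{KLS} R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{Clarkson} P.~A.~Clarkson, \emph{On Airy solutions of the second Painlev\'e equation}, arXiv:1510.08326.
\bibitem{Deano} A.~Dea\~no, \emph{Large $z$ asymptotics for special function solutions of Painlev\'e II in the complex plane}, arXiv:1804.00563.
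\end{thebibliography}

\end{document}
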